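# On Mixing Rates for Bayesian Phylogenetics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayesian phylogenetic inference relies on Markov chains that walk on tree topologies. Mossel and Vigoda asked in 2006 whether these chains converge quickly when the data come from a single tree. The existing guarantee needs vanishingly short branches and a number of characters that is exponential in the number $n$ of species. We prove rapid mixing of the subtree prune and regraft (SPR) sampler with polynomially many characters. For continuous traits evolving by Brownian motion, the result covers *every* generating tree. Both the mixing time and the number of characters are polynomial in $n$ and in the ratio of the diameter to the shortest edge. For sequences under any reversible substitution model, it covers every tree whose pendant edges are sufficiently lengthened. In both cases the relaxation time is $(4+o(1))n^2$. The proof combines canonical paths, as used by Kim and Ročková for Bayesian CART, with independent contrasts. Its main step shows that one SPR move improves the expected log-likelihood of any wrong topology by an inverse polynomial amount.

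## 1 Introduction

Posterior distributions over evolutionary trees are usually explored by Markov chain Monte Carlo (MCMC). A typical step cuts off a subtree and attaches it elsewhere. The output can be trusted only if such steps reach the bulk of the posterior in reasonable time. This has been studied extensively by experiment [8, 15], but there are few proofs.

Mossel and Vigoda [10] showed that the common chains mix exponentially slowly when sequences come from a mixture of two trees. They then raised two questions about data from one tree. Is there a class of trees for which fast convergence can be proved? Is convergence fast for every generating tree? The closest result to ours is due to Štefankovič and Vigoda [13]. They prove that a heat-bath SPR chain mixes in $50n$ steps if all branch lengths lie in $(\alpha\varepsilon,\varepsilon)$, where $\varepsilon$ is small enough in terms of $\alpha$ and the tree. Likelihood then reduces to parsimony. As they point out, their argument needs a number of characters exponential in $n$. We know of no earlier rapid mixing theorem for these samplers that allows branch lengths bounded away from zero, or that needs only polynomially many characters.

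Some related landscapes are understood. With perfect input, SPR search has no spurious optima for balanced minimum evolution [2] or for parsimony [14]. In Gaussian latent tree models on the *true* topology, the expected log-likelihood has no spurious interior stationary points [4]. A mixing bound requires control of the likelihood on all *wrong* topologies. There the optimal branch lengths have no closed form and may vanish.

Our use of canonical paths follows the analysis of Bayesian CART by Kim and Ročková [9], and there are further parallels. They expand a tree in Haar wavelets, so that comparing two trees involves only a few orthogonal coordinates. They then build canonical paths [12, 16] that imitate a greedy algorithm, using moves long enough to reach a signal in one step. For phylogenies, the orthogonal coordinates are Felsenstein's contrasts [6, 7]. The greedy algorithm joins true siblings, and the long move carries a subtree directly to its sibling. The new difficulty is that the coordinates depend on fitted branch lengths, which must remain non-negative.

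We first treat Brownian motion, the standard model for continuous traits. In this model we answer the second question affirmatively, with no restriction on the tree shape or the branch lengths. We then return to sequences, the setting of [10], and answer the first question with polynomially many characters. The class of trees consists of those with long pendant edges, so it lies at the opposite extreme from [13].

Section 2 describes the models and samplers. Section 3 reduces mixing to a property of the likelihood landscape. The main results are in Section 4, and Section 5 discusses their limits. Proofs are in the appendices.

## 2 Bayesian Phylogenetics

Let $\mathbb T$ be the set of unrooted binary trees with leaves $1,\dots,n$, where $n\ge4$. Edge lengths $t=(t_e)$ define a distance $d_t$ on $T\in\mathbb T$. An edge is *pendant* if it ends at a leaf and *internal* otherwise. A *subtree* is one side of an edge, and that edge is its *stem*. Two disjoint subtrees are *siblings* if their stems meet at a vertex outside both. We identify a subtree with its leaf set when no confusion can arise.

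### 2.1 Two Models of Evolution

We observe $N$ independent characters from a generating tree $(T^*,t^*)$ of diameter $\Delta$. Write $P_{T,t}$ for the law of one character and $P^*=P_{T^*,t^*}$.

**Continuous traits.** A process $\xi_x$ runs along the tree as a standard Brownian motion, with value $X_i$ at leaf $i$. As in [6], the unknown ancestral value is removed by using only differences:
$$
(X_i-X_n)_{i<n}\sim\mathcal N(0,\Sigma_{T,t}),\qquad \Sigma_{T,t}=\sum_e t_e\mathbf 1_e\mathbf 1_e'. \tag{1}
$$
Here $\mathbf 1_e$ indicates the leaves that $e$ separates from leaf $n$. We only consider $t\ge0$ with no two leaves at distance zero, which is equivalent to $\Sigma_{T,t}$ being nonsingular.

**Sequences.** A stationary, irreducible, reversible Markov process on a finite alphabet runs along the tree, and we observe its states $X_i$ at the leaves. The rate matrix is known, and time is scaled so that its spectral gap is one. Examples are the Cavender–Farris–Neyman, Jukes–Cantor and general time-reversible models.

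#### 2.1.1 The Posterior

Given a joint prior density $\Psi(T,t)$, the posterior probability of a topology is
$$
\Pi(T)\propto\int\prod_{k=1}^N P_{T,t}(X^{(k)})\,\Psi(T,t)\,dt .
$$

**Assumption 1.** For some $\Lambda$, we have $\Psi(T,t)\ge e^{-\Lambda}(2\Delta)^{-(2n-3)}$ for all $T\in\mathbb T$ and $t\in[0,2\Delta]^{2n-3}$.

This is a quantitative form of the regularity condition in [10]. It forces $\Lambda\ge\log|\mathbb T|>1$. A uniform topology with independent standard exponential lengths satisfies it with $\Lambda=O\big(n(\log n+\Delta+|\log\Delta|)\big)$.

#### 2.1.2 The SPR Algorithms

An SPR move removes a subtree $A$ with its stem and suppresses the resulting vertex of degree two. This leaves a tree $T\setminus A$, and the stem is reattached to one of its edges. Every tree has exactly $M=2(n-3)(2n-7)$ SPR neighbors [1].

The *Metropolis sampler* proposes a uniform neighbor $T'$ of $T$ and accepts it with probability $\min\{1,\Pi(T')/\Pi(T)\}$. The *heat-bath sampler*, which follows [13], prunes one of the $3(n-2)$ subtrees attached to an internal vertex, chosen uniformly. It then selects the new position with probability proportional to $\Pi$. Both chains are reversible with respect to $\Pi$.

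### 2.2 Trees as Contrasts

A *branch* at a point $x$ is one of the parts of the tree that emanate from $x$. In model (1), the pruning recursion [6] gives each branch a *mean* $Z$ and a *resistance* $r$. A segment of length $t$ ending at leaf $i$ has $(Z,r)=(X_i,t)$. A segment of length $t$ followed by two branches $(Z_1,r_1)$ and $(Z_2,r_2)$ has
$$
Z=\frac{r_2Z_1+r_1Z_2}{r_1+r_2},\qquad r=t+\frac{r_1r_2}{r_1+r_2}. \tag{2}
$$
The contrasts $Z_1-Z_2$ play the role of the Haar coefficients in [9].

By induction, $Z$ is a convex combination of leaf values. Under $P_{T,t}$, the variable $Z-\xi_x$ is $\mathcal N(0,r)$. It is independent of the leaf differences within the branch and of all increments outside it. In particular, $Z$ has the least mean squared error for $\xi_x$ among combinations of these leaves with weights summing to one.

If the branches at $x$ have resistances $r_j>0$, put
$$
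s_x=\Big(\sum_j r_j^{-1}\Big)^{-1},\qquad \lambda_j=\frac{s_x}{r_j},\qquad \mu_x=\sum_j\lambda_jZ_j. \tag{3}
$$
If some $r_j=0$, put $s_x=0$ and $\mu_x=Z_j$. Then $\xi_x-\mu_x\sim\mathcal N(0,s_x)$ is independent of all leaf differences, so $\mu_x$ is the best such predictor based on all leaves.

## 3 From Unimodality to Mixing Rates

The *mixing time* $\tau$ is the first time at which the chain is within total variation distance $1/4$ of $\Pi$ from every initial tree. We write $\mathrm{Gap}$ for one minus the second largest eigenvalue of the Metropolis sampler. Its reciprocal is the *relaxation time*.

**Definition 1.** A function $F:\mathbb T\to[0,\infty)$ with $F(T^*)=0$ is *$\gamma$-unimodal* if every $T\ne T^*$ has an SPR neighbor $\mathcal G(T)$ with $F(\mathcal G(T))\le F(T)-\gamma$.

Iterating $\mathcal G$ gives a canonical path from every tree to $T^*$. That such paths imply rapid mixing is a known principle [3, 9, 16, 17]. We use the following form of it.

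**Proposition 1.** *Let $F\le F_{\max}$ be $\gamma$-unimodal. Suppose that for some $a\ge16n^2/\gamma$ and some real $a_0$,*
$$
|\log\Pi(T)+aF(T)-a_0|\le a\gamma/4\quad\text{for all }T\in\mathbb T. \tag{4}
$$
*Then $\Pi(T^*)\ge1-e^{-n^2}$ and $|M\cdot\mathrm{Gap}-1|\le e^{-n^2}$. The mixing time is at most $200n^2F_{\max}/\gamma$ for the Metropolis sampler and at most $200nF_{\max}/\gamma$ for the heat-bath sampler.*

*Proof.* See Appendix A.

## 4 Mixing Rates for SPR

### 4.1 SPR Mixes Well on Continuous Traits

**Theorem 1.** *Assume model (1) and Assumption 1, and let $f>0$ be the shortest edge length of the generating tree. There is a universal constant $C$ such that, if $N\ge C(n^3+\Lambda)(\Delta/f)^{16}$, then with probability at least $1-2e^{-n}$ the Metropolis sampler satisfies*
$$
\tau\le Cn^3(\Delta/f)^8\log(\Delta/f),\qquad |M\cdot\mathrm{Gap}-1|\le e^{-n^2}.
$$

*Proof.* See Appendix C.

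**Remark 1.** Suppose that all lengths lie in a fixed interval $[f,g]$. Then $\Delta\le ng$, so the bounds are polynomial for every tree shape. For trees of logarithmic diameter and the exponential prior above, both the required $N$ and the bound on $\tau$ are $n^3$ up to logarithmic factors. The bound on $\tau$ does not grow with $N$.

#### 4.1.1 Canonical Paths for SPR

Theorem 1 rests on a deterministic statement about the expected log-likelihood. Let
$$
K(T,t)=2\,\mathrm{KL}(P^*\,\|\,P_{T,t}),\qquad F(T)=\min_{t\ge0}K(T,t).
$$

**Theorem 2.** *In model (1), $F$ is $\gamma$-unimodal with $\gamma=10^{-8}(f/\Delta)^8$.*

*Proof.* See Appendix B.

The improving move regrafts one of the two subtrees supplied by the next lemma.

**Lemma 1.** *If $T\ne T^*$, there are disjoint subtrees $A$ and $B$, each with the same rooted shape in $T$ and $T^*$, that are siblings in $T^*$ but not in $T$. The set $R$ of remaining leaves has at least two elements.*

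*Proof.* Repeatedly collapse a pair of sibling leaves common to both trees into a single leaf. The trees stay distinct, so at least four leaves remain. When no common pair is left, take any sibling leaves of the collapsed $T^*$. ∎

One of $A$ and $B$ sits at a better place than the other for predicting their true common ancestor from $R$. We move the other one next to it, in the spirit of Zykov's symmetrization [18]. The obstacle is that the new common stem may need a negative length. We show that in that case regrafting $A$ or $B$ somewhere else already improves $F$.

### 4.2 SPR Mixes Well on Sequences with Long Pendant Edges

Take any tree $(T^*,t^\circ)$ of diameter $\Delta^\circ$ whose internal edges have length at least $f\in(0,1]$. Form $t^*$ by adding $\ell$ to every pendant edge. This describes a radiation followed by a long period of separate evolution. Put
$$
\Xi=ne^{\Delta^\circ}/f .
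$$

**Theorem 3.** *Assume the sequence model with this generating tree, and Assumption 1. There are a universal constant $C_0$ and a constant $C$ depending only on the rate matrix for which the following holds. If $\ell\ge C\log\Xi$ and $N\ge\Lambda e^{12\ell}$, then with probability at least $1-e^{-n}$ the Metropolis sampler satisfies*
$$
\tau\le200\,n^4\,\Xi^{C_0},\qquad |M\cdot\mathrm{Gap}-1|\le e^{-n^2}.
$$

*Proof.* See Appendix E.

**Remark 2.** Suppose that $\Delta^\circ$, $\log(1/f)$ and $\ell$ are $O(\log n)$, and that $\Lambda$ is polynomial in $n$. Then both the required sequence length and the mixing time are polynomial in $n$.

In this regime the likelihood is governed by pairwise correlations. Let $\rho_{ij}=e^{-d_{t^\circ}(i,j)}$ and
$$
L(T,t)=\sum_{i<j}\big(\rho_{ij}-e^{-d_t(i,j)}\big)^2,\qquad F^\circ(T)=\inf_tL(T,t). \tag{5}
$$
In (5), internal lengths are non-negative. Pendant lengths are arbitrary real numbers, because they are measured relative to $\ell$.

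**Theorem 4.** *There is a universal constant $C_0$ such that $F^\circ$ is $\Xi^{-C_0}$-unimodal.*

*Proof.* See Appendix D.

### 4.3 The Heat-Bath Version Has a Better Bound

**Corollary 1.** *Under the assumptions of Theorem 1 or Theorem 3, the heat-bath sampler satisfies the corresponding bound on $\tau$ divided by $n$, with the same probability.*

*Proof.* Both theorems are proved by checking the hypotheses of Proposition 1. ∎

## 5 Concluding Remarks

Under Brownian motion, the expected log-likelihood has no spurious SPR optimum for any generating tree, and polynomially many characters pass this property on to the posterior. For sequences we have proved the same only when the pendant edges are long. We make no claim about sequences with arbitrary branch lengths.

Our chains move on topologies with the branch lengths integrated out. We count their steps and do not bound the cost of evaluating the integrals. As in [9, 13], the sample is large enough for the posterior to concentrate on $T^*$. The relaxation time is asymptotically exact, but we have not optimized the exponents in the other bounds.

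## Appendix A. Proof of Proposition 1

Put $b=a\gamma/2\ge8n^2$ and $q=Me^{-b}\le e^{-4n^2}$. By (4), $\Pi(T)\le e^{-b}\Pi(\mathcal G(T))$ for $T\ne T^*$. Each tree has at most $M$ preimages under $\mathcal G$, so $1-\Pi(T^*)\le q$.

**Spectral gap.** Let $\varphi$ be a function with $\varphi(T^*)=0$. Set $\mathcal G(T^*)=T^*$ and use the norm of $L^2(\Pi)$. The same counting gives $\|\varphi\circ\mathcal G\|^2\le q\|\varphi\|^2$. The edges $\{T,\mathcal G(T)\}$ are distinct, and each move $T\to\mathcal G(T)$ has probability $1/M$. The Dirichlet form of $\varphi$ is therefore at least
$$
M^{-1}\|\varphi-\varphi\circ\mathcal G\|^2\ge M^{-1}(1-\sqrt q)^2\,\mathrm{Var}_\Pi(\varphi).
$$
Hence $M\cdot\mathrm{Gap}\ge(1-\sqrt q)^2$. The indicator of $T^*$ has Dirichlet form at most $(1-\Pi(T^*))/M$, which gives $M\cdot\mathrm{Gap}\le1/(1-q)$.

**Mixing time.** The energy $\mathcal E(T)=\log[\Pi(T^*)/\Pi(T)]$ lies in $[0,3bF_{\max}/\gamma]$. Start a step at $T\neq T^*$.

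An uphill Metropolis proposal raises the energy by at most $\sup_z ze^{-z}<1$ in expectation. The expected change in one step is thus at most $1-b/M\le-b/(2M)$.

A heat-bath update chooses among fewer than $2n$ trees, one of which is $T$. Its expected energy exceeds their minimum energy by at most its entropy, hence by at most $\log(2n)$. With probability at least $1/(3n)$, the candidates include $\mathcal G(T)$. The expected change is at most $\log(2n)-b/(3n)\le-b/(6n)$.

By optional stopping, the expected hitting times of $T^*$ are at most $24n^2F_{\max}/\gamma$ and $18nF_{\max}/\gamma$, respectively. After eight times as many steps, $T^*$ has been hit with probability at least $7/8$. By stationarity, a chain started at $T^*$ is elsewhere at any given time with probability at most $q/(1-q)$. The total variation distance is then at most $1/8+2q<1/4$. ∎

## Appendix B. Proof of Theorem 2 (The Brownian Landscape)

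Rescale so that $\Delta=1$. Write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|^2$ for covariance and variance under the *generating* tree. The weights and resistances in (2) and (3) are those of the *fitted* tree unless stated otherwise. Any two convex combinations $Z,Z'$ of values on the generating tree satisfy $\|Z-Z'\|\le1$. The function $K(T,\cdot)$ has compact sublevel sets, so its minimum is attained.

### B.1 Optimal Branch Lengths

Let $(Z^+,r^+)$ and $(Z^-,r^-)$ be the two branches at a point of an edge $e$. The density factors into the differences within each branch and the contrast $Z^+-Z^-$. Thus $K$ depends on $t_e$ only through
$$
\log(r^++r^-)+\frac{\|Z^+-Z^-\|^2}{r^++r^-}. \tag{6}
$$
If $e$ is the first edge of branch $j$ in (3), then $r^++r^-=r_j/(1-\lambda_j)$ and $Z_j-\mu_x=(1-\lambda_j)(Z^+-Z^-)$. Consequently,
$$
\frac{\partial K}{\partial t_e}=\frac{r_j-s_x-\|Z_j-\mu_x\|^2}{r_j^2}. \tag{7}
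$$

**Lemma 2.** *At a minimizer of $K(T,\cdot)$, every branch has resistance at most $1$. In particular, $t_e\le1$ for all $e$.*

*Proof.* If the first edge has positive length, (6) gives $r^++r^-=\|Z^+-Z^-\|^2\le1$. Otherwise the resistance is zero or at most that of a child branch, and induction applies. ∎

### B.2 Pruning a Subtree

Fix $T\ne T^*$ and take $A,B,R$ from Lemma 1. Let $U$ be the value at the vertex of $T^*$ where these three parts meet. The covariance $\langle X_i-U,X_{i'}-U\rangle$ is at least $f$ if $i$ and $i'$ lie in the same part, and zero otherwise.

Let $Z_A^*$ be the mean of $A$ computed with the true lengths, and put $\sigma_A^2=\|Z_A^*-U\|^2\ge f$. For any convex combination $Z$ of leaves outside $A$,
$$
\|Z-U\|^2\ge f/2,\qquad \sigma_A^2+\|Z-U\|^2=\|Z_A^*-Z\|^2\le1. \tag{8}
$$

A *placement* of $A$ consists of lengths on $T\setminus A$, an edge of that tree, and a point $x$ on the edge. Computing (3) in $T\setminus A$, define
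$$
m=\|\mu_x-U\|^2,\qquad s=s_x,\qquad \eta=m-s,\qquad J=K_{\rm out}+\log(\sigma_A^2+m)-c_A .
$$
Here $K_{\rm out}$ is twice the divergence for the leaf differences outside $A$. The constant $c_A$ is the value of $\log(\sigma_A^2+m)$ in the generating tree. We call $\eta$ the *slack*. The logarithmic term is bounded and continuous, so $J$ attains its minimum over the placements on each edge.

**Lemma 3.** *Let $(T',t)$ be obtained by attaching $A$ at a placement. Let $Z_A$ and $p_A$ be the mean and resistance of the branch $A$, including its stem. Then $K(T',t)\ge J$. Equality holds exactly when the differences within $A$ have their true law, $Z_A=Z_A^*$, and $p_A=\sigma_A^2+\eta$. Equality can be achieved whenever $\eta\ge-f$.*

*Proof.* Under the fitted tree, the differences outside $A$, the differences inside $A$, and $Z_A-\mu_x\sim\mathcal N(0,p_A+s)$ are independent. The change to these coordinates has Jacobian one. The same holds for the generating tree. Hence
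$$
K=K_{\rm out}+K_{\rm in}+\log(p_A+s)+\frac{\|Z_A-U\|^2+m}{p_A+s}-1-c_A,
$$
where $K_{\rm in}\ge0$ is twice the divergence inside $A$. We have $\|Z_A-U\|^2\ge\sigma_A^2$, with equality only for $Z_A=Z_A^*$. Minimizing over $p_A+s$ gives the inequality and the equality conditions. To achieve equality, use the true lengths inside $A$ and add $\eta$ to its true stem length. ∎

### B.3 The Slack of a Nearly Optimal Placement

Consider a placement with $s>0$. Make $x$ a vertex and contract all edges of length zero. No leaf merges with $x$, and each branch $j$ at $x$ now begins with an edge of positive length. With $r_j$ and $\lambda_j$ as in (3), put
$$
Y_j=Z_j-U,\qquad \bar Y=\sum_j\lambda_jY_j,\qquad d_j=\langle Y_j-\bar Y,\bar Y\rangle .
$$
Then $m=\|\bar Y\|^2$, $\sum_j\lambda_jd_j=0$ and $|d_j|\le1$.

**Lemma 4.** *If $d_j<0$, some placement has a value of $J$ that is smaller by at least $d_j^2$.*

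*Proof.* Keep the lengths fixed and move a point $y$ from $x$ into branch $j$. Let $(Z^+,r^+)$ be the branch ahead and $(Z^-,r^-)$ the branch behind. At each vertex, enter the child with the smaller value of $\langle Z^+-U,\bar Y\rangle$. By (2), this value never exceeds $\langle Y_j,\bar Y\rangle$. Along an edge,
$$
\mu_y-Z^+=\frac{r^+}{r^++r^-}(Z^--Z^+),
$$
where $Z^\pm$ and $r^++r^-$ are constant. So $\mu_y$ moves continuously along a straight line toward $Z^+$. It reaches $Z^+$ when $r^+=0$, which happens at a leaf at the latest.

It follows that for every $\theta\in[0,1]$, some point of the walk has $\mu_y-U=(1-\theta)\bar Y+\theta Y'$. Here $Y'$ is a convex combination of the successive variables $Z^+-U$. Therefore
$$
\|\mu_y-U\|^2\le m+2\theta d_j+\theta^2 .
$$
Taking $\theta=-d_j$ lowers $m$ by at least $d_j^2$. Since $\sigma_A^2+m\le1$, it lowers $J$ by at least as much. ∎

**Lemma 5.** *Suppose that the placement minimizes $J$ among the placements on its edge, and that $d_j\ge-\epsilon$ for all $j$, where $0\le\epsilon<f/2$. Put*
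$$
w=1-\sum_j\lambda_j^2,\qquad \Gamma=\sum_{i\ne j}\lambda_i\lambda_j\langle Y_i,Y_j\rangle\ge0 .
$$
*Then $s\le w\le1$ and $w\eta\ge\Gamma-2\epsilon$.*

*Proof.* The first edge of branch $j$ can be both lengthened and shortened. From (3), $\partial m/\partial r_j=-2sd_j/r_j^2$. Put $\kappa=s/(\sigma_A^2+m)$. By (7), stationarity of $J$ reads
$$
r_j-s=\|Y_j-\bar Y\|^2+2\kappa d_j. \tag{9}
$$
Multiply by $\lambda_j^2$ and sum over $j$, using
$$
\|Y_j-\bar Y\|^2=\|Y_j\|^2-m-2d_j,\qquad \sum_j\lambda_j^2\|Y_j\|^2=m-\Gamma .
$$
With $\bar d=\sum_j\lambda_j^2d_j$, the result is
$$
w\eta=\Gamma+2(1-\kappa)\bar d. \tag{10}
$$
Clearly $\bar d\ge-\epsilon$. Also $\bar d=-\sum_j\lambda_j(1-\lambda_j)d_j\le\epsilon w$.

Suppose that $\kappa>1$. Then $\eta<0$ and $\kappa-1\le-\eta/f$, so (10) gives $w\eta\ge2\epsilon w\eta/f$. This contradicts $2\epsilon<f$. Thus $\kappa\le1$, and (10) gives $w\eta\ge\Gamma-2\epsilon$.

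Finally, (9) can be rewritten as
$$
r_j=(1-\kappa)\|Y_j-\bar Y\|^2+\kappa(\sigma_A^2+\|Y_j\|^2),
$$
which is at most $1$ by (8). So every $\lambda_j\ge s$. There are at least two branches, and hence $w=\sum_j\lambda_j(1-\lambda_j)\ge s$. ∎

### B.4 Both Slacks Are Positive

Let $\gamma=10^{-8}f^8$ and $\epsilon=\sqrt\gamma$. Assume for a contradiction that
$$
F(T')>F(T)-\gamma\quad\text{for every SPR neighbor }T'\text{ of }T. \tag{11}
$$
Fix a minimizer $\hat t$ of $K(T,\cdot)$. Let $e_A$ be the edge of $T\setminus A$ that carries $A$ in $T$.

**Step 1: all placements.** Take a global minimizer of $J$. If $s=0$, then $\eta\ge0$. Otherwise Lemma 4 gives $d_j\ge0$ for all $j$, and Lemma 5 with tolerance zero gives $\eta\ge0$. By Lemma 3, this minimum is a value of $K$ on $T$ or on a neighbor. Thus $J>F(T)-\gamma$ for every placement.

**Step 2: placements on $e_A$.** Take any minimizer of $J$ on $e_A$. It has $J\le F(T)$ by Lemma 3. If $s\le f/4$, then $\eta\ge f/4$ by (8). Otherwise Step 1 and Lemma 4 give $d_j\ge-\epsilon$, and Lemma 5 gives $\eta\ge-8\epsilon/f\ge-f/2$.

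By Lemma 3, the minimum on $e_A$ therefore equals $F(T)$. So the placement induced by $\hat t$ is itself a minimizer, and $\hat t$ satisfies the equality conditions of Lemma 3. The same argument applies to $B$. Using subscripts for the two induced placements, we obtain
$$
Z_i=Z_i^*,\qquad p_i=\sigma_i^2+\eta_i\ge f/2\qquad(i=A,B). \tag{12}
$$
Moreover, the differences within $A$ and within $B$ have their true laws.

**Step 3: a positive margin.** We claim that
$$
\eta_A,\eta_B\ge f^3/24. \tag{13}
$$
It suffices to treat $A$, and we may assume $s_A>f/4$. Let $x_A$ and $x_B$ be the attachment vertices. They are distinct because $A$ and $B$ are not siblings in $T$. One side of $x_A$ in $T\setminus A$ contains only leaves of $R$, and the other contains $x_B$. By Lemma 2, the weights of the two sides in $\mu_{x_A}$ satisfy $w_1w_2=s_A/(r^++r^-)\ge s_A/2$.

At $x_B$, the branch containing neither $A$ nor $B$ has resistance at most $1$. By (2) and (12), the mean of the second side gives $R$ a total weight of at least $p_B/(p_B+1)\ge f/3$. Keeping only pairs of leaves of $R$ on opposite sides,
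$$
\Gamma\ge2w_1w_2\cdot f\cdot\frac f3\ge\frac{f^3}{12}.
$$
Since $2\epsilon\le f^3/24$, Lemma 5 proves (13).

### B.5 Joining the Siblings

Both $x_A$ and $x_B$ lie on the part of $(T,\hat t)$ spanned by $R$. Let $\nu_A$ and $\nu_B$ be the predictors (3) at these points, computed from $R$ alone. Let $S$ be the fitted covariance matrix of $(\xi_{x_i}-\nu_i)_{i=A,B}$, and let $\hat H$ be the true covariance matrix of $(\nu_i-U)_{i=A,B}$. Put $H=S+\mathrm{diag}(\eta_A,\eta_B)$. By (12), the fitted and true covariance matrices of $(Z_i^*-\nu_i)_{i=A,B}$ are
$$
V=H+\mathrm{diag}(\sigma_A^2,\sigma_B^2),\qquad \hat V=\hat H+\mathrm{diag}(\sigma_A^2,\sigma_B^2).
$$
The fitted density factors into this pair and the differences within $A$, $B$ and $R$. The pair contributes
$$
\phi_0=\log\det V+\mathrm{tr}(V^{-1}\hat V)
$$
to $K$. The moves below change no other contribution.

**Stationarity.** By (12) and the proof of Lemma 3, the derivative of $K$ in each of the two stem lengths is zero. Hence $V^{-1}(\hat V-V)V^{-1}$ has zero diagonal. Call its off-diagonal entry $\omega$, and put
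$$
v=\sqrt{V_{AA}V_{BB}},\qquad \rho=V_{AB}/v,\qquad y=\omega v,\qquad \beta=2\rho y .
$$
Multiplying out gives
$$
\hat H_{ii}=H_{ii}+\beta V_{ii},\qquad \hat H_{AB}/v=\rho+y(1+\rho^2). \tag{14}
$$
The eigenvalues of $V^{-1}\hat V$ are $1+y(\rho\pm1)$, so $\phi_0=\log\det V+2+\beta$.

**The determinant of $H$.** Since $S$ is positive semidefinite, (13) gives $\det H\ge\eta_AH_{BB}$. Prediction from $R$ is no better than prediction from $R\cup A$, so $S_{BB}\ge s_B$. Thus $H_{BB}\ge m_B\ge f/2$.

Each $x_i$ has a branch containing only leaves of $R$. Lemma 2 therefore gives $S_{ii}\le1$ and $V_{ii}=S_{ii}+p_i\le2$. Consequently,
$$
\zeta:=\det H/v^2\in[f^4/192,\,1]. \tag{15}
$$

**The candidate moves.** Fix $i\in\{A,B\}$ and $z\ge S_{ii}$. Delete $A$ and $B$. At $x_i$, attach the subtree $A\cup B$ of the generating tree, with its true lengths and a stem of length $z-S_{ii}$. The new topology is one SPR move from $T$, because it results from regrafting the other subtree onto the stem of $i$.

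Both means are now predicted by $\nu_i$, so $H$ and $\hat H$ become $z\mathbf 1\mathbf 1'$ and $\hat H_{ii}\mathbf 1\mathbf 1'$. Put $\sigma_+^2=\sigma_A^2+\sigma_B^2$ and $\delta=\sigma_A^2\sigma_B^2/\sigma_+^2$. The new contribution to $K$ is
$$
\phi=\log[\sigma_+^2(z+\delta)]+2+\frac{\hat H_{ii}-z}{z+\delta}.
$$
Expanding a $2\times2$ determinant shows that
$$
\sigma_+^2\big(\min_iH_{ii}+\delta\big)\le\det V-\det H, \tag{16}
$$
and the same holds for $\hat H$ and $\hat V$.

*Case $\beta\le0$.* Choose $i$ to minimize $H_{ii}$, and take $z=H_{ii}\ge S_{ii}$. Since $V_{ii}\ge z+\delta$, (14) shows that the last term of $\phi$ is at most $\beta$. By (16),
$$
\phi_0-\phi\ge-\log\Big(1-\frac{\det H}{\det V}\Big)\ge\zeta .
$$

*Case $\beta>0$.* Choose $i$ to minimize $\hat H_{ii}$, and take $z=\hat H_{ii}\ge H_{ii}\ge S_{ii}$. By (16) for $\hat H$,
$$
\phi_0-\phi\ge\big[\mathrm{tr}(V^{-1}\hat V)-2-\log\det(V^{-1}\hat V)\big]+\frac{\det\hat H}{\det\hat V}.
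$$
Both terms are non-negative. Since $\rho$ and $y$ have the same sign, one eigenvalue of $V^{-1}\hat V$ is at least $1+|y|$. If $|y|\ge\zeta/10$, the first term is at least $|y|-\log(1+|y|)\ge\zeta^2/300$. Otherwise (14) gives
$$
\det\hat H/v^2\ge\zeta-4|y|-4y^2\ge\zeta/2,\qquad \det\hat V/v^2\le(1+\beta)^2\le1.44,
$$
and the second term is at least $\zeta/3$.

In every case an SPR move lowers $F$ by at least $\zeta^2/300$. By (15) this exceeds $10^{-8}f^8$, contradicting (11). ∎

## Appendix C. Proof of Theorem 1

Keep $\Delta=1$ and $\gamma=10^{-8}f^8$, and write $\Sigma^*=\Sigma_{T^*,t^*}$. The pendant edges give $\Sigma^*\succeq fI$. On any topology, take pendant lengths one and internal lengths zero. This shows that
$$
F(T)\le\log n+\tfrac{n-1}2-(n-1)\log f-(n-1)\le n\log(1/f).
$$

It remains to check (4) with $a=N/2$. Let $\hat\Sigma$ be the empirical second moment matrix and $\alpha=\gamma/(16n)$. The singular values of an $N\times d$ standard Gaussian matrix lie within $\sqrt d+u$ of $\sqrt N$ with probability at least $1-2e^{-u^2/2}$ [5]. For $C$ large, it follows that with probability at least $1-2e^{-n}$,
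$$
(1-\alpha)\Sigma^*\preceq\hat\Sigma\preceq(1+\alpha)\Sigma^* .
$$
We have $\Pi(T)\propto I(T):=\int e^{-a\hat K(T,t)}\Psi(T,t)\,dt$, where
$$
\hat K(T,t)=\log\det\Sigma_{T,t}+\mathrm{tr}(\Sigma_{T,t}^{-1}\hat\Sigma)-\log\det\Sigma^*-(n-1).
$$
For every $t$,
$$
\hat K(T,t)\ge K\big(T,t/(1-\alpha)\big)+(n-1)\log(1-\alpha)\ge F(T)-\gamma/8 .
$$

For the other direction, let $\hat t$ minimize $K(T,\cdot)$. Optimality under scaling gives $\mathrm{tr}(\Sigma_{T,\hat t}^{-1}\Sigma^*)=n-1$, and hence $\Sigma_{T,\hat t}^{-1}\preceq(n/f)I$. Consider the box $\hat t+[0,h]^{2n-3}$ with $h=f\gamma/(32n^3)$. On this box $\Sigma_{T,t}\succeq\Sigma_{T,\hat t}$. Together with the concavity of $\log\det$, this gives
$$
\hat K(T,t)\le F(T)+n\alpha+2n^3h/f=F(T)+\gamma/8 .
$$
By Lemma 2 and Assumption 1, the box has prior mass at least $e^{-\Lambda}(h/2)^{2n}$. Thus
$$
|\log I(T)+aF(T)|\le a\gamma/8+\Lambda+2n\log(2/h)\le a\gamma/4
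$$
for $C$ large. Also $a\gamma\ge16n^2$. Theorem 2 and Proposition 1 complete the proof. ∎

## Appendix D. Proof of Theorem 4 (The Correlation Landscape)

We follow the plan of Appendix B. Here $|\cdot|$ is the Euclidean norm. Exponents written $O(1)$ are universal and do not depend on $C_0$, which is chosen last.

### D.1 Optimal Branch Lengths

**Lemma 6.** *Consider criterion (5) on a binary tree with between $4$ and $n$ leaves, for any targets $\rho_{ij}\in[1/\Xi,\Xi]$. Its infimum is attained. Put $D=3\log\Xi$. At any minimizer, the least distance $h$ from an internal vertex to a leaf in any one of its branches satisfies $|h|\le3D$. Consequently, $|t_e|\le6D$ for all $e$.*

*Proof.* The vectors $(d_t(i,j))_{i<j}$ form a polyhedral cone $\mathcal C$. Take a minimizing sequence along which the fitted values $\hat\rho_{ij}=e^{-d_t(i,j)}$ converge, and let $\mathcal Z$ be the set of pairs with limit zero. Linear images of polyhedra are closed, so some $d\in\mathcal C$ agrees with the limiting distances outside $\mathcal Z$.

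Suppose that $\mathcal Z\ne\emptyset$. Divide each member of the sequence by its least distance on $\mathcal Z$. Applying closedness to $\{d'\in\mathcal C:d'\ge1\text{ on }\mathcal Z\}$ gives an element $d'$ of this set that vanishes outside $\mathcal Z$. The targets are positive, so $d+zd'$ beats the infimum for large $z$. Hence $\mathcal Z=\emptyset$ and $d$ is a minimizer.

The minimum is at most $\sum\rho_{ij}^2$, so every $\hat\rho_{ij}\le\Xi^3$. Contract the internal edges of length zero. At an internal vertex, order the branches so that $h_1\le h_2\le\dots\le h_k$, where $k\ge3$. Then $h_1+h_2\ge-D$.

Let $g_{jl}$ be the sum of $\hat\rho(\rho-\hat\rho)$ over pairs with one leaf in branch $j$ and the other in branch $l$. Stationarity gives $\sum_{l\ne j}g_{jl}=0$ for each $j$, and hence also $\sum_{2\le j<l}g_{jl}=0$. Each of these sums must contain a pair with $\hat\rho\ge\rho\ge1/\Xi$. Thus $h_1+h_k\le D$ and $h_2+h_3\le D$. These inequalities give $-3D/2\le h_1\le h_k\le5D/2$.

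Every branch of the original tree is a union of contracted branches. Every edge length is a value of $h$ or a difference of two such values. ∎

### D.2 Pruning a Subtree

Fix $T\ne T^*$ and take $A,B,R$ from Lemma 1. Let $o$ be the vertex of $T^*$ where they meet, and put $y_i=e^{-d_{t^\circ}(o,i)}\in[1/\Xi,1]$. Then $\rho_{ii'}\ge y_iy_{i'}$, with equality for leaves in different parts. For $i,i'\in R$ we have $\rho_{ii'}\ge e^{2f}y_iy_{i'}$.

Attach $A$ at a point $x$ of $T\setminus A$. Let $v$ and $u$ be the vectors of values $e^{-d_t(x,i)}$ for $i\in A$ and $i\notin A$, respectively. Put $\alpha=v'y_A/|y_A|^2>0$. Orthogonal projection onto $y_A$ gives
$$
L=L_{\rm in}+|v-\alpha y_A|^2|u|^2+J,\qquad J=L_{\rm out}+|y_A|^2\,|y_{A^c}-\alpha u|^2, \tag{17}
$$
where $L_{\rm in}$ and $L_{\rm out}$ collect the pairs inside and outside $A$. A placement now also includes a value $\alpha>0$.

If $\alpha\le1$, we can achieve $L=J$ by using the lengths $t^\circ$ on $A$ and adding $\log(1/\alpha)$ to its stem. On a fixed edge, $J$ is itself a criterion of the form (5), with $A$ replaced by one leaf whose targets are $|y_A|y_i$. Lemma 6 therefore applies to $J$.

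Take a minimizer of $J$ on some edge, and contract its internal edges of length zero. For each branch $j\neq A$ at $x$, put
$$
W_j=\sum_{i\in j}u_i^2,\qquad b_j=\sum_{i\in j}(y_i-\alpha u_i)u_i .
$$
By Lemma 6, $\alpha$ and all $W_j$ lie between $\Xi^{-O(1)}$ and $\Xi^{O(1)}$.

Stationarity in $\alpha$ gives $\sum_jb_j=0$. Stationarity in the first edge of branch $j$ gives $\sum_{l\ne j}g_{jl}+\alpha|y_A|^2b_j=0$. Hence $\sum_{j\ne l}g_{jl}=0$. Substituting $\sum_{i\in j}y_iu_i=\alpha W_j+b_j$ turns this into
$$
(1-\alpha^2)\sum_{j\ne l}W_jW_l=\Gamma-\sum_jb_j(2\alpha W_j+b_j). \tag{18}
$$
Here $\Gamma\ge0$ is the sum of $u_iu_{i'}(\rho_{ii'}-y_iy_{i'})$ over ordered pairs of leaves in different branches.

**Lemma 7.** *If $b_j>0$, some placement has a value of $J$ that is smaller by at least $|y_A|^2b_j^2/(n^2|u|^2)$.*

*Proof.* Give leaf $i$ the score $(y_i-\alpha u_i)u_i$. Walk from $x$ into branch $j$, always entering the child with the larger average score. The leaves ahead then always have total score at least $b_j/n$. The walk can continue indefinitely on its final pendant edge, because pendant lengths may be negative.

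Stop after distance $z$ and replace $\alpha$ by $\alpha e^z$. This leaves $L_{\rm out}$ unchanged. If leaf $i$ was ahead for a distance $z_i$, its fitted value $\alpha u_i$ becomes
$$
\alpha u_ie^{2z_i}=\alpha u_i+\theta\chi_iu_i,\qquad \theta=\alpha(e^{2z}-1),\qquad \chi_i=\frac{e^{2z_i}-1}{e^{2z}-1}.
$$
The vector $\chi$ is a convex combination of the indicators of the sets of leaves ahead. So $|y_{A^c}-\alpha u|^2$ changes by at most $-2\theta b_j/n+\theta^2|u|^2$. Choose $z$ so that $\theta=b_j/(n|u|^2)$. ∎

### D.3 Joining the Siblings

Put $\gamma=\Xi^{-C_0}$, and suppose that no SPR move lowers $F^\circ(T)$ by $\gamma$ or more. At a global minimizer of $J$, Lemma 7 and $\sum_jb_j=0$ force all $b_j=0$. Then (18) gives $\alpha\le1$, so the minimum is a value of $L$ on $T$ or on a neighbor. Thus $J>F^\circ(T)-\gamma$ for every placement.

Now take any minimizer of $J$ on the edge $e_A$ that carries $A$ in $T$. It has $J\le F^\circ(T)$. Lemma 7 and $\sum_jb_j=0$ give $|b_j|\le\Xi^{O(1)}\sqrt\gamma$.

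Each side of $x$ contains a leaf of $R$ within distance $9D$. This follows directly from Lemma 6 unless the nearest leaf on that side is in $B$. In that case the attachment vertex of $B$ is within $6D$ of $x$, and its remaining branch has a leaf of $R$ within a further $3D$. These two leaves give $\Gamma\ge\Xi^{-O(1)}$. For $C_0$ large, (18) yields
$$
\alpha^2\le1-\eta_0,\qquad \eta_0=\Xi^{-O(1)}.
$$
In particular, the minimum of $J$ on $e_A$ equals $F^\circ(T)$.

Let $\hat t$ minimize $L(T,\cdot)$. By (17), its induced placement minimizes $J$ on $e_A$, and it has $L_{\rm in}=0$ and $v=\alpha_Ay_A$ with $\alpha_A^2\le1-\eta_0$. The same holds for $B$. Let $x_A,x_B$ be the attachment vertices, and let $u^A,u^B$ be the vectors $e^{-d_{\hat t}(x_A,\cdot)}$ and $e^{-d_{\hat t}(x_B,\cdot)}$ on $R$. With $L_R$ collecting the pairs within $R$,
$$
F^\circ(T)=L_R+\sum_{i=A,B}|y_i|^2\,|y_R-\alpha_iu^i|^2+|y_A|^2|y_B|^2\big(1-\alpha_A\alpha_Be^{-d_{\hat t}(x_A,x_B)}\big)^2 .
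$$
The path from $x_A$ to $x_B$ uses only internal edges, so the last term is at least $\Xi^{-4}\eta_0^2$.

Choose $i\in\{A,B\}$ to minimize $|y_R-\alpha_iu^i|$. Delete $A$ and $B$, and attach $A\cup B$ at $x_i$ with the lengths $t^\circ$ and a stem of length $\log(1/\alpha_i)$. This is one SPR move. It preserves $L_R$, does not increase the middle sum, and removes the last term. For $C_0$ large the gain exceeds $\gamma$, a contradiction. ∎

## Appendix E. Proof of Theorem 3

Put $\varepsilon=e^{-\ell}$ and $\gamma=\Xi^{-C_0}$. We measure pendant lengths relative to $\ell$, as in (5), and write $\hat\rho_{ij}=e^{-d_t(i,j)}$. The notation $O^*(z)$ means a quantity bounded in absolute value by $\Xi^{C'}z$, where $C'$ depends only on the rate matrix. The constant $C$ is chosen last.

Let $\varphi_1,\dots,\varphi_r$ be an orthonormal basis of the eigenspace of the rate matrix with eigenvalue $-1$. Put $\psi_{ij}=\sum_{k=1}^r\varphi_k(X_i)\varphi_k(X_j)$. For every tree and all lengths,
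$$
E_{T,t}\,\psi_{ij}=r\varepsilon^2\hat\rho_{ij}. \tag{19}
$$
Let $P_0$ be the product of the stationary laws at the leaves. Under $P_0$, the $\psi_{ij}$ are orthogonal with squared norm $r$.

Let $p_{T,t}$ and $p^*$ denote densities with respect to $P_0$, and set
$$
I(T)=\int\prod_{k=1}^N\frac{p_{T,t}}{p^*}(X^{(k)})\,\Psi(T,t)\,dt,\qquad a=\frac{Nr\varepsilon^4}2 .
$$
Then $\Pi(T)\propto I(T)$. We bound $I(T)$ from both sides.

### E.1 Lower Bound

Let $\hat t$ minimize $L(T,\cdot)$, and let $t$ lie in the box $\hat t+[0,\varepsilon]^{2n-3}$. By Lemma 6, the actual pendant lengths are at least $\ell-18\log\Xi$. Given the internal states, the leaves are thus independent with densities $1+k_i$, where $k_i=O^*(\varepsilon)$.

Expand the product of these densities and average over the internal states. The linear terms vanish by stationarity. The terms of degree three or more total $O^*(\varepsilon^3)$. The quadratic term for $i,j$ is
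$$
\sum_\varphi(\varepsilon^2\hat\rho_{ij})^{\lambda_\varphi}\varphi(X_i)\varphi(X_j),
$$
summed over the nonconstant members of an orthonormal eigenbasis, with eigenvalues $-\lambda_\varphi\le-1$. So there is $c\in(0,1]$, depending only on the rate matrix, such that uniformly
$$
p_{T,t}=1+\varepsilon^2\sum_{i<j}\hat\rho_{ij}\psi_{ij}+O^*(\varepsilon^{2+c}). \tag{20}
$$
The same expansion holds for $p^*$ with $\rho$ in place of $\hat\rho$. On the box we have $L(T,t)=F^\circ(T)+O^*(\varepsilon)$. Taylor expansion now gives
$$
2\,\mathrm{KL}(P^*\|P_{T,t})=\big(1+O^*(\varepsilon^2)\big)E_0(p^*-p_{T,t})^2=r\varepsilon^4F^\circ(T)+O^*(\varepsilon^{4+c}).
$$

For $C$ large, the actual lengths in the box lie in $[0,2\Delta]$, and $\Delta\le3\ell$. Let $h_T$ be the uniform average of $\log(p_{T,t}/p^*)$ over the box. By (20), $|h_T|\le1$. Assumption 1 and Jensen's inequality give
$$
\log I(T)\ge-\Lambda-2n\log(6\ell/\varepsilon)+\sum_{k=1}^Nh_T(X^{(k)}).
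$$
The first two terms total at least $-N\varepsilon^5$, because $N\ge\Lambda\varepsilon^{-12}$. Apply Hoeffding's inequality with deviation $N\varepsilon^5$, and use $|\mathbb T|\le e^\Lambda$. Outside an event of probability $e^{\Lambda-N\varepsilon^{10}/2}$,
$$
\log I(T)\ge-aF^\circ(T)-NO^*(\varepsilon^{4+c})\quad\text{for all }T. \tag{21}
$$

### E.2 Upper Bound

Expansion (20) need not hold for all $t$, so we use a testing argument in the style of Schwartz [11]. Write $\hat E$ for empirical means. Let $\mathcal A$ be the event that all $\hat E\psi_{ij}$ and $\hat E\psi_{ij}\psi_{i'j'}$ are within $\varepsilon^3$ of their expectations under $P^*$. By Hoeffding's inequality, $\mathcal A$ fails with probability at most $4n^4e^{-c'N\varepsilon^6}$, where $c'>0$ depends only on the rate matrix.

Fix any $(T,t)$. Let $\theta$ be the non-negative multiple of $\rho-\hat\rho$ with $|\theta|^2=F^\circ(T)\le n^2$. Since $|\rho-\hat\rho|^2\ge F^\circ(T)$, we have $\theta'(\rho-\hat\rho)\ge F^\circ(T)$. Put $g=\varepsilon^2\sum_{i<j}\theta_{ij}\psi_{ij}$, so that $g=O^*(\varepsilon^2)$ uniformly. On $\mathcal A$, (19) and the expansion of $p^*$ give
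$$
\hat Eg-E_{T,t}\,g\ge r\varepsilon^4F^\circ(T)-O^*(\varepsilon^5),\qquad \hat Eg^2\le r\varepsilon^4F^\circ(T)+O^*(\varepsilon^6).
$$
Since $\log(1+g)\ge g-g^2/2-|g|^3$ for $|g|\le1/2$, it follows that on $\mathcal A$,
$$
N\big[\hat E\log(1+g)-E_{T,t}\,g\big]\ge aF^\circ(T)-NO^*(\varepsilon^5).
$$
Under $P_{T,t}^{\otimes N}$, the product $\prod_k(1+g(X^{(k)}))$ has expectation at most $\exp(NE_{T,t}\,g)$. Markov's inequality therefore yields, uniformly in $t$,
$$
P_{T,t}^{\otimes N}(\mathcal A)\le\exp\{-aF^\circ(T)+NO^*(\varepsilon^5)\}.
$$
By Fubini's theorem, $E^*[\mathbf 1_{\mathcal A}I(T)]=\int P_{T,t}^{\otimes N}(\mathcal A)\Psi(T,t)\,dt$. The prior has total mass one, so
$$
E^*\Big[\mathbf 1_{\mathcal A}\sum_Te^{aF^\circ(T)}I(T)\Big]\le e^{NO^*(\varepsilon^5)}.
$$
Apply Markov's inequality once more. On $\mathcal A$, outside an event of probability $e^{-N\varepsilon^5}$,
$$
\log I(T)\le-aF^\circ(T)+NO^*(\varepsilon^5)\quad\text{for all }T. \tag{22}
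$$

Recall that $\varepsilon\le\Xi^{-C}$ and $N\ge\Lambda\varepsilon^{-12}$. For $C$ large, the three failure probabilities total at most $e^{-n}$, the errors in (21) and (22) are at most $a\gamma/4$, and $a\gamma\ge16n^2$. Thus (4) holds for $F^\circ$. Theorem 4 and Proposition 1 with $F_{\max}=n^2$ complete the proof. ∎
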